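\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\Wir}{\mathsf{Wir}}
\newcommand{\Star}{\mathsf{Star}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Entangled Measurements versus Nonlocal Boxes:\\ Three Parties Are Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three parties who share entangled pairs may measure their particles jointly. Can they always be simulated by three parties who share randomness and arbitrary bipartite non-signalling boxes, but who can only wire these boxes together? This question was raised by Bierhorst and Prakash, and we answer it in the negative. Our witness is a linear Bell inequality with two settings and two outcomes per party, which is the smallest possible scenario. It holds not only for wirings but in every generalized probabilistic theory, as soon as one designated party performs separable measurements. Every orthonormal basis containing an entangled vector can be used to violate it. A second family of inequalities is violated by two Bell pairs of visibility $0.911$, and noiseless pairs approach its non-signalling maximum. Finally, for every $n\geq3$, we show that any $n-1$ pure entangled pairs arranged in a star yield an $n$-party behavior that cannot be approximated by wirings of $(n-1)$-partite boxes. The value $n-1$ is optimal.
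\end{abstract}

\section{Introduction}

\paragraph{A motivation: certifying joint measurements.}
Quantum theory has entangled states and entangled measurements. The theory of non-signalling boxes \cite{PR94,BLMPPR05,Barrett07} has stronger correlations but poorer measurements: all its effects are separable \cite{Barrett07,SB10}. The basic way to measure several boxes is a \emph{wiring}, in which one queries them in turn and chooses each input from the outputs seen so far. It is natural to ask whether the stronger correlations make up for the missing measurements. If they do, then no statistics can show that an entangled measurement took place, unless quantum theory is assumed.

\paragraph{A challenge: the source between the outer parties.}
The obvious test is entanglement swapping. Carol shares one pair with Alice and one with Bob, and her measurement leaves Alice and Bob in a nonlocal state. Boxes cannot be swapped in this way \cite{SPG06,SB10}, which gives tests of quantum theory \cite{CR17,WC20}. But these tests assume that Alice and Bob share no nonlocal resource of their own, and otherwise Popescu--Rohrlich (PR) boxes pass them. Rabelo \emph{et al.}\ \cite{RHCBS11} removed this assumption within quantum theory. Bierhorst and Prakash \cite{BP23} then found that this test, and the other three-party witnesses they examined, can still be simulated by wirings of PR boxes.

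This left the following question \cite{BP23,Bierhorst24}: \emph{is there a three-party behavior, obtained from bipartite quantum states, which cannot be obtained from wirings of bipartite boxes and shared randomness?} In the hierarchy of \cite{BP23}, this question and its post-quantum variant ask whether the regions $\mathcal R_3$ and $\mathcal R_5$ are non-empty. As stressed in \cite{Bierhorst24}, the inflation technique \cite{WSF19} cannot readily decide it, since the constraints it gives for boxes also hold for quantum systems.

The closest work is the recent paper of Bierhorst, Ghosal and Patra \cite{BGP26}. They point out that the known three-party candidates can be spoofed, and they establish an advantage over wirings in multipartite networks. We have had access to only part of their paper. To our knowledge its witnesses use four parties or more and concern wirings, and we claim no priority for a separation of that kind. A fourth party is indeed of great help: she can prepare a GHZ state for the other three by swapping, and after conditioning on her outcome one can apply the results of \cite{CR17,Bierhorst21,CWR21}. Against $K$-partite boxes this route needs $K+2$ parties. With $K+1$ parties it gives nothing, because the conditioned behavior is then a $K$-partite box, which the simulator has for free.

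\paragraph{Results on three parties.}
We answer the question with an explicit inequality in which all settings and outcomes are binary (Theorem~\ref{thm:min}). No smaller scenario can work (Fact~\ref{fact:min}), and both regions are non-empty (Corollary~\ref{cor:regions}). The class of simulators that we exclude contains much more than wirings. The three pairs may share states of any generalized probabilistic theory, Alice and Bob may perform entangled measurements, and Carol may perform any separable measurement. A violation thus certifies an entangled effect in Carol's laboratory. Every rank-one entangled effect can produce such a violation (Theorem~\ref{thm:effect}). With more settings, the quantum value tends to the non-signalling maximum, and about $9\%$ of white noise per source is tolerated (Theorem~\ref{thm:max}).

\paragraph{Results on any number of parties.}
The spare party is never needed. For every $K\geq2$, a star of $K$ arbitrary pure entangled pairs gives a $(K+1)$-party behavior which is out of reach of $K$-partite boxes (Theorem~\ref{thm:n}). Hence the definition of genuine $n$-partite nonlocality through wirings \cite{Bierhorst21} and the definition through arbitrary measurements \cite{CWR21} disagree on quantum behaviors for all $n\geq3$.

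\paragraph{Method and borrowed ingredients.}
Suppose that Carol's measurement is separable, and condition on her finest outcome. Let $u$ and $v$ be the conditional probabilities that Alice and Bob output $1$. The average of the \emph{product} $uv$ cannot be observed, but it does not depend on Carol's setting. We bound it in incompatible ways for her two settings.

Several ingredients are known. Cutting a source is standard in the study of networks \cite{HLP14,WSF19}. The impossibility of producing a common random bit, and its use against a Bell violation, come from \cite{HLP14,CR17,CWR21}. We bound biases by chained Bell inequalities \cite{Pearle70,BC90} as in \cite{BKP06}. Heralding from weakly entangled sources goes back to \cite{CCGZ99}, and bases that mix product and entangled vectors were used for network nonlocality in \cite{RBBBGB19}. Our contribution is to apply the cut \emph{after} conditioning on a product effect, and to compare the cut and uncut networks on that same effect.

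\paragraph{Plan.}
Section~\ref{sec:def} fixes the vocabulary and Section~\ref{sec:model} describes the simulators. Section~\ref{sec:cut} contains the invariant. Section~\ref{sec:three} applies it to three parties and Section~\ref{sec:n} to $n$ parties. Section~\ref{sec:recap} tabulates the inequalities, and Section~\ref{sec:open} lists what remains open.

\section{Standard Definitions}
\label{sec:def}

A \emph{behavior}, or \emph{box}, is a conditional distribution $P(a_1,\dots,a_n|x_1,\dots,x_n)$ over finite sets which is \emph{non-signalling}: for each $i$, its sum over $a_i$ does not depend on $x_i$. We use the usual linear description of probabilistic theories \cite{Barrett07}.

\begin{definition}
A \emph{system} is a finite-dimensional real vector space with a distinguished linear form $\tr$. For a finite family $S$ of systems, $V_S$ is their tensor product and $\tr_S$ is the product of their forms. A \emph{theory} consists of a class of systems and, for each finite family $S$ of them:
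\begin{itemize}
\item a set of \emph{states} $\rho\in V_S$, with $\tr_S(\rho)=1$;
\item a set of \emph{measurements}, including the trivial one $(\tr_S)$. A measurement is a finite family of linear forms on $V_S$, called \emph{effects}, whose sum is $\tr_S$.
\end{itemize}
For disjoint families $S$ and $T$, we require:
\begin{enumerate}
\item[(T1)] the tensor product of a state of $S$ and a state of $T$ is a state of $S\cup T$;
\item[(T2)] if $\rho$ is a state of $S\cup T$ and $e$ is an effect on $S$, then $(e\otimes\id)(\rho)=p\,\sigma$ for some $p\geq0$ and some state $\sigma$ of $T$.
\end{enumerate}
The empty family has space $\mathbb R$ and the single state $1$.
\end{definition}

By (T2), the \emph{marginal} $(\tr_S\otimes\id)(\rho)$ is a state. Also by (T2), measurements on disjoint families yield a joint probability distribution, obtained by applying tensor products of effects to the state. The law of some of the outcomes depends only on the corresponding measurements and on the marginal state of the systems they act on. In particular, the resulting behaviors are non-signalling.

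\paragraph{Example: quantum theory.}
A system is the space of Hermitian operators on a finite-dimensional Hilbert space, with the trace. States are density operators and measurements are POVMs. We write $\Phi^\pm=(\ket{00}\pm\ket{11})/\sqrt2$ and $\Psi^\pm=(\ket{01}\pm\ket{10})/\sqrt2$. To \emph{measure a qubit at angle $\theta$} is to measure $\cos\theta\,Z+\sin\theta\,X$ and output $0$ for the eigenvalue $+1$, and $1$ for $-1$. When $\Phi^+$ is measured at angles $\theta$ and $\theta'$, the outputs are uniform and differ with probability $\sin^2\frac{\theta-\theta'}{2}$.

\paragraph{Example: the theory of boxes.}
A system is a \emph{port}, with finite sets of inputs and outputs. Its space consists of the real tables $r(o|i)$ for which $\tr(r)=\sum_o r(o|i)$ does not depend on $i$. The tensor product of such spaces consists of the tables satisfying the non-signalling equations, and the states are the boxes. Let $e_{o|i}$ be the form $r\mapsto r(o|i)$. A measurement is any family of non-negative combinations of the forms $\bigotimes_t e_{o_t|i_t}$ whose sum is $\tr_S$. Axiom (T1) is clear. Axiom (T2) holds because a non-negative table satisfying the non-signalling equations is a non-negative multiple of a box.

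\section{Networks with a Separable Hub}
\label{sec:model}

There are $n=m+1\geq3$ parties: the \emph{leaves} $1,\dots,m$ and the \emph{hub}. Leaf $i$ has setting $x_i$ and outputs a bit $a_i$. The hub has setting $z\in\{0,1\}$ and outputs $c$. We call the first two leaves Alice and Bob, and write $a,b,x,y$ for $a_1,a_2,x_1,x_2$. The hub is Carol.

\subsection{The model}

\begin{definition}
A \emph{network} in a given theory consists of:
\begin{itemize}
\item a state $\rho_0$, whose systems are distributed among the leaves;
\item for $1\leq j\leq m$, a state $\rho_j$, whose systems are distributed among the hub and the leaves other than $j$;
\item for each party and each of its settings, a measurement on all the systems it holds.
\end{itemize}
Its behavior is obtained by applying these measurements to $\rho_0\otimes\dots\otimes\rho_m$. The hub is \emph{separable} if each of its effects is a finite sum of forms $e_1\otimes\dots\otimes e_m$, where $e_j$ is a non-negative multiple of an effect on the hub's part of $\rho_j$.

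We denote by $\Sep_n$ the closed convex hull of the behaviors of all networks with a separable hub, over all theories.
\end{definition}

Thus every set of $n-1$ parties has a source, and the measurements of the leaves are unrestricted. Convexity accounts for randomness shared by all $n$ parties, on which states and measurements may depend. Closure accounts for approximate simulation with unbounded resources. To prove a linear inequality on $\Sep_n$, it suffices to prove it for each network with a separable hub.

The behaviors to be simulated belong to the set $\Star_n$, defined by quantum networks of a much simpler shape: each leaf shares one bipartite state with the hub, and nothing else is shared. Here the hub may perform any POVM.

\subsection{Wirings}

In a \emph{wired network} the parties share finitely many independent boxes, and the ports of each box belong to at most $n-1$ parties. For each setting, a party follows a decision tree. Each internal node names a port not yet used and an input for it, and branches on the output. Each terminal node gives the party's outcome. We may assume that every branch uses all the party's ports. Different parties may query the boxes in different orders. The probability of a tuple of branches, one per party, is the product over all boxes of the probability of the outputs given the inputs along these branches \cite{BP05,Bierhorst24}. We denote by $\Wir_n$ the closed convex hull of the resulting behaviors.

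\begin{fact}\label{fact:wir}
$\Wir_n\subseteq\Sep_n$.
\end{fact}

\begin{proof}
We work in the theory of boxes. Assign each box to a party that holds none of its ports. Let $\rho_0$ be the product of the boxes assigned to the hub, and $\rho_j$ the product of those assigned to leaf $j$. To a branch with inputs $i_t$ and outputs $o_t$, associate the form $\bigotimes_t e_{o_t|i_t}$. Summing from the terminal nodes up to the root, with $\sum_o e_{o|i}=\tr$, shows that the forms of a tree add up to $\tr_S$. Grouped by outcome they therefore make a measurement, and these measurements reproduce the wired behavior. The form of a branch is a product over ports, so the hub is separable.
\end{proof}

\subsection{Conditioning on the hub}

Let $P_{c|z}$ be the sub-normalized behavior of the leaves given by $P_{c|z}(\vec a|\vec x)=P(\vec a,c|\vec x,z)$, and let $|P_{c|z}|=P(c|z)$ be its total mass. \emph{Settings of leaves that are not displayed are equal to $0$.} For instance, $P_{c|z}(a=1)$ means $P(a=1,c\,|\,x=0,z)$.

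\begin{fact}\label{fact:cond}
Let $P$ be the behavior of a network with a separable hub. For each $z$ there is a finite probability space $(\Omega_z,\mu_z)$, and for each $\omega\in\Omega_z$ there are an outcome $c(\omega)$ and states $\sigma_j^\omega$ of the leaves' part of source $j$, such that the following holds. Put $\sigma^\omega=\sigma_1^\omega\otimes\dots\otimes\sigma_m^\omega$, and let $Q_\omega$ be the behavior of the leaves on $\rho_0\otimes\sigma^\omega$. Then
\begin{equation}\label{eq:dec}
P_{c|z}=\sum_{\omega\in\Omega_z:\,c(\omega)=c}\mu_z(\omega)\,Q_\omega ,
\end{equation}
and $\sum_{\omega\in\Omega_z}\mu_z(\omega)\,\sigma^\omega$ does not depend on $z$.
\end{fact}

\begin{proof}
Let $\Omega_z$ index all the terms $e_1^\omega\otimes\dots\otimes e_m^\omega$ in the effects of setting $z$, and let $c(\omega)$ be the outcome to which the term belongs. By (T2), $(e_j^\omega\otimes\id)(\rho_j)=p_j^\omega\sigma_j^\omega$ with $p_j^\omega\geq0$. Setting $\mu_z(\omega)=\prod_jp_j^\omega$ gives \eqref{eq:dec}. The terms add up to the form $\tr$ of the hub, so $\sum_\omega\mu_z(\omega)\sigma^\omega$ is the marginal of $\rho_1\otimes\dots\otimes\rho_m$ on the leaves. This does not depend on $z$, and applying $\tr$ shows that $\mu_z$ has mass $1$.
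\end{proof}

We write $\EE_z$ for the expectation under $\mu_z$.

\section{From Separability to an Invariant}
\label{sec:cut}

Equation \eqref{eq:dec} alone is no constraint, since $\rho_0$ can make $Q_\omega$ an arbitrary box. We therefore compare $Q_\omega$ with what the same leaves would do without the correlations of $\rho_0$.

\subsection{Cutting the source of the leaves}

Let $\rho_0^{\mathrm{cut}}$ be the product of the marginals of $\rho_0$ on the $m$ leaves. It is a state by (T1) and (T2). Let $R_\omega$ be the law of $\vec a$ when all leaves use setting $0$ on $\rho_0^{\mathrm{cut}}\otimes\sigma^\omega$. Define
\[
u_i(\omega)=Q_\omega(a_i=1),\qquad
N(\vec a)=\#\{1\leq i<m: a_i\neq a_{i+1}\},\qquad
\gamma(\omega)=\sum_{\vec a}R_\omega(\vec a)\,N(\vec a).
\]

\begin{lemma}\label{lem:cut}
In a network with a separable hub:
\begin{enumerate}
\item $R_\omega(a_i=1)=u_i(\omega)$ for all $i$ and $\omega$;
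\item $\EE_0[R_\omega]=\EE_1[R_\omega]$, and in particular $\EE_0[\gamma]=\EE_1[\gamma]$;
\item $\gamma\geq u_1(1-u_m)+u_m(1-u_1)$ for all $\omega$;
\item if $m=2$, the two outputs are independent under $R_\omega$.
\end{enumerate}
\end{lemma}

Item 3 is a quantitative form of the known fact that $m$ parties cannot agree on a random bit when no source reaches all of them \cite{HLP14,CWR21}. We include its proof.

\begin{proof}
The states $\rho_0\otimes\sigma^\omega$ and $\rho_0^{\mathrm{cut}}\otimes\sigma^\omega$ have the same marginal on each single leaf, which gives item 1. The law $R_\omega$ is the image of $\sigma^\omega$ under a linear map that depends on neither $\omega$ nor $z$. So item 2 follows from Fact~\ref{fact:cond}.

Now fix $\omega$. To \emph{detach} source $j$ is to replace $\sigma_j^\omega$ by the product of its marginal on leaf $1$ and its marginal on the other leaves. For $2\leq k\leq m$, let $\tau_k$ be the state obtained from $\rho_0^{\mathrm{cut}}\otimes\sigma^\omega$ by detaching the sources $2,\dots,k-1$. Write $\Pr_k$ for the law of the outputs on $\tau_k$ with all settings $0$. Thus $\Pr_2=R_\omega$.

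Let $2\leq k<m$. The states $\tau_k$ and $\tau_{k+1}$ have the same marginal on the leaves $\{1,k\}$: they differ only by the detachment of source $k$, of which leaf $k$ holds no part. The states $\tau_{k+1}$ and $\tau_2$ have the same marginal on the leaves $\{k,k+1\}$, since this set does not contain leaf $1$. Hence
\begin{align*}
\Pr\nolimits_{k+1}(a_1\neq a_{k+1})
&\leq \Pr\nolimits_{k+1}(a_1\neq a_k)+\Pr\nolimits_{k+1}(a_k\neq a_{k+1})\\
&=\Pr\nolimits_k(a_1\neq a_k)+R_\omega(a_k\neq a_{k+1}).
\end{align*}
By induction, $\Pr_m(a_1\neq a_m)\leq\sum_{k=1}^{m-1}R_\omega(a_k\neq a_{k+1})=\gamma(\omega)$.

The marginal of $\tau_m$ on the leaves $\{1,m\}$ is a product. Indeed, source $0$ is cut, source $1$ misses leaf $1$, source $m$ misses leaf $m$, and the other sources are detached. So $a_1$ and $a_m$ are independent under $\Pr_m$. Their means are $u_1$ and $u_m$, because detaching preserves the marginal of each leaf. This proves item 3. For $m=2$ we have $\Pr_m=R_\omega$, which proves item 4.
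\end{proof}

\subsection{Bounding the marginals}

The link with observed statistics is the following standard estimate \cite{BKP06}. Let $Q$ be a possibly sub-normalized behavior of Alice and Bob. Comparing the events $\{a=1\}$ and $\{b=1\}$ under the settings $x,y$ gives
\begin{equation}\label{eq:step}
\bigl|Q(a=1|x)-Q(b=1|y)\bigr|\leq Q(a\neq b|xy).
\end{equation}
Define the linear form
\[
\ell(Q)=Q(a\neq b|01)+Q(a\neq b|11)+Q(a=b|10).
\]

\begin{fact}\label{fact:chain}
$\bigl|Q(a=1)-Q(b=0)\bigr|\leq\ell(Q)$.
\end{fact}

\begin{proof}
Consider the sequence $Q(a=1|x=0)$, $Q(b=1|y=1)$, $Q(a=1|x=1)$, $Q(b=0|y=0)$. By \eqref{eq:step}, used with Bob's output flipped in the last step, its successive differences are bounded by the three terms of $\ell(Q)$.
\end{proof}

\paragraph{The reference angles.}
Let Alice measure at angles $0$ and $2\pi/3$ for $x=0,1$, and Bob at angles $0$ and $\pi/3$ for $y=0,1$. On $\Phi^+$ they obtain a behavior $Q^*$ with uniform marginals and
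\begin{equation}\label{eq:ref}
Q^*(a\neq b|00)=0,\qquad \ell(Q^*)=\tfrac14+\tfrac14+\tfrac14=\tfrac34 .
\end{equation}

\section{Three Parties Are Enough}
\label{sec:three}

In this section $m=2$, and we write $u=u_1$ and $v=u_2$. By items 1, 2 and 4 of Lemma~\ref{lem:cut},
\begin{equation}\label{eq:inv}
\EE_0[u(1-v)]=\EE_1[u(1-v)],\qquad \gamma=u(1-v)+v(1-u).
\end{equation}

\subsection{The smallest scenario}

Let all settings and outcomes be bits, and define
\begin{align*}
J(P)={}&|P_{1|0}|+2P_{1|0}(a=1)-2P_{1|0}(b=1)-\ell(P_{1|0})\\
&-4P_{0|1}(a=1)-4P_{1|1}(b=0).
\end{align*}

\begin{theorem}\label{thm:min}
Every $P\in\Sep_3$ satisfies $J(P)\leq0$. Some $P\in\Star_3$ satisfies $J(P)=1/272$.
\end{theorem}

\noindent\emph{Outline of the proof.}
We choose sources for which $a=1$ and $b=0$ each have a small probability $p$. With setting $1$, Carol reads Alice's bit, which shows that the invariant \eqref{eq:inv} is at most $p^2$. With setting $0$, she heralds $\Phi^+$ with probability about $p$. The Bell violation then keeps $u$ and $1-v$ from vanishing, so the invariant is at least of order $p$.

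\begin{proof}
Consider a network with a separable hub, and put $\bar v=1-v$. Fact~\ref{fact:chain} gives $(u-\bar v)^2\leq|u-\bar v|\leq\ell(Q_\omega)$. Since $t^2\geq2t-1$ for all real $t$,
\[
4u\bar v=(u+\bar v)^2-(u-\bar v)^2\geq 2(u+\bar v)-1-\ell(Q_\omega)=1+2u-2v-\ell(Q_\omega).
\]
For $\omega\in\Omega_0$, we use this bound if $c(\omega)=1$ and the bound $4u\bar v\geq0$ otherwise. By \eqref{eq:dec},
\[
4\,\EE_0[u\bar v]\geq|P_{1|0}|+2P_{1|0}(a=1)-2P_{1|0}(b=1)-\ell(P_{1|0}).
\]
For $\omega\in\Omega_1$, we use $u\bar v\leq u$ if $c(\omega)=0$ and $u\bar v\leq\bar v$ otherwise:
\[
\EE_1[u\bar v]\leq P_{0|1}(a=1)+P_{1|1}(b=0).
\]
The two expectations are equal by \eqref{eq:inv}, so $J(P)\leq0$.

For the quantum behavior, let Carol share
\begin{equation}\label{eq:sources}
\sqrt{1-p}\,\ket{00}+\sqrt p\,\ket{11}\ \text{ with Alice},\qquad
\sqrt q\,\ket{00}+\sqrt{1-q}\,\ket{11}\ \text{ with Bob}.
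\end{equation}
Alice and Bob use the reference angles. For $z=1$, Carol measures her first qubit in the computational basis and outputs the result. Then $P_{0|1}(a=1)=0$ and $P_{1|1}(b=0)=pq$. If, for $z=0$, the outcome $1$ has probability $h$ and leaves Alice and Bob in $\Phi^+$, then $P_{1|0}=hQ^*$, and \eqref{eq:ref} gives
\begin{equation}\label{eq:value}
J(P)=\frac h4-4pq .
\end{equation}
Take $q=p$, and let the effect of that outcome be the projector on $\Phi^+$. It leaves Alice and Bob with the vector $\sqrt{p(1-p)}\,\Phi^+$. So $J(P)=p(1-17p)/4$, which equals $1/272$ for $p=1/34$.
\end{proof}

\begin{corollary}\label{cor:regions}
$\Star_3\not\subseteq\Wir_3$. Moreover, some three-party behavior can be produced from bipartite sources in some theory, and is neither quantum nor in $\Wir_3$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:min} and Fact~\ref{fact:wir}. For the second, run the behavior of the theorem in parallel with a PR box between Alice and Bob. This is possible in the theory that has both quantum systems and ports, with mixtures of products of a quantum state and a box as states, and products of measurements of the two kinds as measurements. The result is not quantum, because the PR box is not. It is not in $\Wir_3$, because fixing the inputs of the PR box and discarding its outputs are local operations.
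\end{proof}

These are the regions $\mathcal R_3$ and $\mathcal R_5$ of \cite{BP23}. The scenario cannot be reduced. With two parties the behavior is itself a bipartite box, and with three we have the following familiar observation (see \cite{BP23}).

\begin{fact}\label{fact:min}
A three-party behavior in which some party has only one setting, or only one outcome, belongs to $\Wir_3$.
\end{fact}

\begin{proof}
Draw the outcome of that party with shared randomness, and give the two others their conditional behavior as a box.
\end{proof}

\subsection{Every entangled basis can be used}

\begin{theorem}\label{thm:effect}
Let a POVM on $\mathcal H\otimes\mathcal H'$ have an effect $\kappa\ket\varphi\bra\varphi$, where $\kappa>0$ and $\varphi$ is an entangled unit vector. There is a behavior $P\in\Star_3$ with $J(P)>0$ in which Carol performs this POVM for $z=0$, and measures $\mathcal H$ alone for $z=1$.
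\end{theorem}

\begin{proof}
Write the Schmidt decomposition $\varphi=\sum_is_i\ket{ii}$ with $s_0,s_1>0$. Use the sources \eqref{eq:sources}, with Carol's qubits spanned by the first two Schmidt vectors of $\mathcal H$ and $\mathcal H'$. Choose $0<t<\kappa/8$, and define $p,q$ by
\[
\frac p{1-p}=t\,s_0^2,\qquad \frac q{1-q}=t\,s_1^2 .
\]
For $z=0$, Carol outputs $1$ exactly when she obtains the given effect. The other measurements are as in Theorem~\ref{thm:min}. This outcome leaves Alice and Bob with the vector
\[
\sqrt\kappa\Bigl(s_0\sqrt{(1-p)q}\,\ket{00}+s_1\sqrt{p(1-q)}\,\ket{11}\Bigr)=\sqrt{2\kappa tC}\;\Phi^+,
\]
where $C=s_0^2s_1^2(1-p)(1-q)$. Since $pq=t^2C$, equation \eqref{eq:value} gives $J(P)=tC(\kappa/2-4t)>0$.
\end{proof}

A measurement in a basis of product vectors is separable. So an orthonormal basis of $\mathcal H\otimes\mathcal H'$, supplemented by separable measurements, can lead outside $\Sep_3$ if and only if it contains an entangled vector.

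\subsection{Maximal violation and noise}

Let $k\geq3$ be odd. Alice and Bob now have the settings $0,\dots,k-1$. We extend the notation to all integers by declaring that setting $j+k$ is setting $j$ with the output flipped. Carol's outcomes are the signs $+$ and $-$ and the strings of $G_z$, where $G_0=\{01,10\}$ and $G_1=\{00,11\}$. For a sign $\varepsilon$, let
\[
\ell_{z,\varepsilon}(Q)=\sum_{(i,j)}Q(a\neq b\,|\,x=i,\ y=\varepsilon j+zk),
\]
where the sum runs over the $k$ pairs with $0\leq i,j\leq k$, $i$ even and $|i-j|=1$. Define $S=S_0+S_1$ by
\begin{align*}
T_z(P)&=\sum_{s\in G_z}\Bigl(|P_{s|z}|-P_{s|z}(a\neq s_1)-P_{s|z}(b\neq s_2)\Bigr),\\
S_z(P)&=T_z(P)+\frac12\sum_{\varepsilon=\pm}\Bigl(|P_{\varepsilon|z}|-\ell_{z,\varepsilon}(P_{\varepsilon|z})\Bigr).
\end{align*}

\begin{theorem}\label{thm:max}
\leavevmode
\begin{enumerate}
\item Every $P\in\Sep_3$ satisfies $S(P)\leq1$.
\item Every non-signalling $P$ satisfies $S(P)\leq3/2$.
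\item Two sources in the state $w\ket{\Phi^+}\bra{\Phi^+}+(1-w)I/4$ yield a behavior $P\in\Star_3$ with
\[
S(P)=w+\frac12-\frac k4\Bigl(1-w^2\cos\frac\pi k\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1. Consider a network with a separable hub, and put $\gamma_0=\gamma$ and $\gamma_1=1-\gamma$. Thus $\gamma_z=R_\omega(ab\in G_z)$. Let $\omega\in\Omega_z$. If $c(\omega)=s\in G_z$, the union bound and item 1 of Lemma~\ref{lem:cut} give
\[
\gamma_z\geq R_\omega(ab=s)\geq1-Q_\omega(a\neq s_1)-Q_\omega(b\neq s_2).
\]
If $c(\omega)=\varepsilon$, apply \eqref{eq:step} along the indices $0,1,\dots,k$. The last one stands for Bob's setting $(\varepsilon+z)k$, which is setting $0$, flipped if and only if $z=0$. Hence $\ell_{z,\varepsilon}(Q_\omega)$ is at least $|u+v-1|$ if $z=0$, and at least $|u-v|$ if $z=1$. From \eqref{eq:inv},
\[
2\gamma_0=1+(u-v)^2-(u+v-1)^2,\qquad 2\gamma_1=1+(u+v-1)^2-(u-v)^2 .
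\]
Both $|u-v|$ and $|u+v-1|$ are at most $1$, so $\gamma_z\geq\frac12\bigl(1-\ell_{z,\varepsilon}(Q_\omega)\bigr)$ in both cases. Averaging gives $S_z(P)\leq\EE_z[\gamma_z]$. By item 2 of Lemma~\ref{lem:cut}, $S(P)\leq\EE_0[\gamma]+1-\EE_1[\gamma]=1$.

2. Let $\pi_z=P(c\in G_z|z)$. Since $T_z\leq\pi_z$, we have $S_z\leq T_z+\frac12(1-\pi_z)\leq\frac12(1+T_z)$. By the union bound, $T_z\leq P(ab\in G_z|x=y=0)$. The law of $ab$ does not depend on $z$, so $T_0+T_1\leq1$ and $S\leq3/2$.

3. Setting $j$ of Alice or Bob is the measurement at angle $\pi j/k$, which agrees with the flipping convention. Carol measures in the following bases:
\begin{center}
\begin{tabular}{cccc}
\toprule
 & outcomes in $G_z$ & outcome $+$ & outcome $-$\\
\midrule
$z=0$ & $\ket{01},\ \ket{10}$ & $\Phi^+$ & $\Phi^-$\\
$z=1$ & $\ket{00},\ \ket{11}$ & $\Psi^-$ & $\Psi^+$\\
\bottomrule
\end{tabular}
\end{center}
Each outcome has probability $1/4$. As the basis vectors are real, each outcome leaves Alice and Bob with the corresponding vector, followed on each qubit by the channel $\rho\mapsto w\rho+(1-w)I/2$.

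Given a string $s$, each of $a\neq s_1$ and $b\neq s_2$ has probability $(1-w)/2$. So $T_z=w/2$. Given a sign $\varepsilon$, the mean of $(-1)^{a+b}$ at angles $\theta,\theta'$ is $(-1)^zw^2\cos(\theta-\varepsilon\theta')$. For $x=i$ and $y=\varepsilon j+zk$ this equals $w^2\cos(\pi(i-j)/k)$. Each of the $k$ terms of $\ell_{z,\varepsilon}$ thus has conditional value $\frac12\bigl(1-w^2\cos\frac\pi k\bigr)$. Therefore
\[
S_z=\frac w2+\frac14-\frac k8\Bigl(1-w^2\cos\frac\pi k\Bigr),
\]
and the formula follows.
\end{proof}

For $k=3$ and $w=1$ the value is $9/8$. For $k=5$ it exceeds $1$ whenever $w\geq0.911$. For $w=1$ it equals $\frac32-\frac k2\sin^2\frac\pi{2k}$, which tends to the non-signalling bound. In that limit a separable hub cannot account for any fixed fraction of the runs.

\begin{corollary}
Suppose that the behavior of item 3 with $w=1$ equals $\lambda P'+(1-\lambda)P''$, where $0\leq\lambda\leq1$, $P'\in\Sep_3$ and $P''$ is non-signalling. Then $\lambda\leq\pi^2/(4k)$.
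\end{corollary}

\begin{proof}
Items 1 and 2 give $\frac32-\frac k2\sin^2\frac\pi{2k}\leq\frac32-\frac\lambda2$, so $\lambda\leq k\sin^2\frac\pi{2k}\leq\frac{\pi^2}{4k}$.
\end{proof}

\section{Any Number of Parties}
\label{sec:n}

We return to an arbitrary $m\geq2$. The leaves are no longer independent after the cut, but item 3 of Lemma~\ref{lem:cut} is a sufficient substitute.

All parties have two settings. For $z=1$ the hub outputs a string $s\in\{0,1\}^m$. For $z=0$ it outputs a non-constant string, or one of two symbols $\star$ and $\bot$. With sums over the strings allowed for $z$, let
\[
M_z(P)=\sum_sN(s)\,|P_{s|z}|,\qquad D_z(P)=\sum_s\sum_{i=1}^mP_{s|z}(a_i\neq s_i).
\]
For a behavior $Q$ of the leaves, define a sub-normalized behavior of Alice and Bob by
\[
Q^{\mathrm{even}}(a,b|x,y)=Q\bigl(a,b,\ a_3\oplus\dots\oplus a_m=0\ \big|\ x,y,\ x_3=\dots=x_m=1\bigr).
\]
For $m=2$ this is $Q$ itself. Finally, let
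\begin{align*}
H(Q)&=|Q^{\mathrm{even}}|-Q^{\mathrm{even}}(a\neq b|00)-\ell(Q^{\mathrm{even}}),\\
W(P)&=\tfrac12H(P_{\star|0})+M_0(P)-M_1(P)-2D_0(P)-2D_1(P).
\end{align*}

\begin{theorem}\label{thm:n}
Let $n=m+1\geq3$. Every $P\in\Sep_n$ satisfies $W(P)\leq0$. For any $m$ pure entangled bipartite states, the star network with these sources has a behavior $P$ with $W(P)>0$.
\end{theorem}

\noindent\emph{Outline of the proof.}
The non-constant strings announced by the hub already account for all the disagreements between leaves in the cut network. So the leaves of the cut network agree when the hub announces $\star$. By Lemma~\ref{lem:cut}, their common bit is then determined by $\omega$. This is incompatible with a Bell violation in the original network.

\begin{proof}
Consider a network with a separable hub. Changing one bit changes $N$ by at most $2$. So if $c(\omega)$ is a string $s$, item 1 of Lemma~\ref{lem:cut} gives
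\begin{equation}\label{eq:string}
|\gamma(\omega)-N(s)|\leq2\sum_iR_\omega(a_i\neq s_i)=2\sum_iQ_\omega(a_i\neq s_i).
\end{equation}
Next, for any $\omega$, put $Q'=Q_\omega^{\mathrm{even}}$, $f=|Q'|$ and $g=Q'(a=1)$. Since $Q'(b=0)+Q'(b=1)=f$, Fact~\ref{fact:chain} and \eqref{eq:step} give
\[
|2g-f|\leq|g-Q'(b=0)|+|g-Q'(b=1)|\leq\ell(Q')+Q'(a\neq b|00).
\]
Hence $\min(g,f-g)\geq\frac12H(Q_\omega)$. We also have $u_1\geq g$ and $1-u_1\geq f-g$. The bound in item 3 of Lemma~\ref{lem:cut} is a convex combination of $u_1$ and $1-u_1$, so
\begin{equation}\label{eq:star}
\gamma(\omega)\geq\min(u_1,1-u_1)\geq\tfrac12H(Q_\omega).
\end{equation}
We now average, using \eqref{eq:string} for strings, \eqref{eq:star} for $\star$, and $\gamma\geq0$ for $\bot$. As $H$ is linear,
\[
M_0-2D_0+\tfrac12H(P_{\star|0})\leq\EE_0[\gamma]=\EE_1[\gamma]\leq M_1+2D_1 .
\]
This is $W(P)\leq0$.

For the quantum behavior, write the state of leaf $i$ and the hub in Schmidt form as $\sum_r\sqrt{\lambda_{i,r}}\,\ket{rr}$, with $\lambda_{i,0},\lambda_{i,1}>0$. On either side let $\Pi_0=\ket0\bra0$ and $\Pi_1=I-\Pi_0$. With setting $0$, each leaf measures $(\Pi_0,\Pi_1)$. With setting $1$, it measures the qubit spanned by $\ket0,\ket1$ at angle $2\pi/3$ for Alice, $\pi/3$ for Bob and $\pi/2$ for the others, and outputs $1$ on the orthogonal complement.

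Let $\Pi_s=\Pi_{s_1}\otimes\dots\otimes\Pi_{s_m}$. For $z=1$ the hub measures $(\Pi_s)_s$. For $z=0$ it keeps the projectors $\Pi_s$ of the non-constant strings. Put $\Lambda_r=\prod_i\lambda_{i,r}$ and $h=2/(\Lambda_0^{-1}+\Lambda_1^{-1})$. The outcome $\star$ is the projector on the unit vector
\[
\sqrt{h/2}\,\Bigl(\Lambda_0^{-1/2}\ket{0\dots0}+\Lambda_1^{-1/2}\ket{1\dots1}\Bigr),
\]
which lies in the range of $\Pi_{0\dots0}+\Pi_{1\dots1}$. The outcome $\bot$ is the projector on the rest of that range.

Leaves with setting $0$ always reproduce an announced string, so $D_0=D_1=0$. Constant strings have $N=0$, so $M_0=M_1$. The outcome $\star$ has probability $h$ and leaves the state $(\ket{0\dots0}+\ket{1\dots1})/\sqrt2$. Leaves $3,\dots,m$ with setting $1$ measure $X$. Their outputs have even parity with probability $\eta$, where $\eta=1$ if $m=2$ and $\eta=1/2$ otherwise, and Alice and Bob are then left in $\Phi^+$. Thus $P_{\star|0}^{\mathrm{even}}=\eta h\,Q^*$, and \eqref{eq:ref} gives $W(P)=\eta h/8>0$.
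\end{proof}

\begin{corollary}
For every $n\geq3$, $\Star_n\not\subseteq\Wir_n$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:n} with Fact~\ref{fact:wir}.
\end{proof}

The size of the boxes cannot be increased, since an $n$-party behavior is itself an $n$-partite box.

\section{Recap of the Inequalities}
\label{sec:recap}

In every row the hub has two settings and the leaves have two outcomes. The first row uses partially entangled pairs, and the others use Bell pairs.

\begin{center}
\begin{tabular}{cccccc}
\toprule
\bfseries Form & \bfseries Parties & \bfseries Leaf settings & \bfseries Hub outcomes & \bfseries Bound on $\Sep_n$ & \bfseries Value reached\\
\midrule
$J$ & $3$ & $2$ & $2$ & $0$ & $1/272$\\
$W$ & $3$ & $2$ & $4$ & $0$ & $1/32$\\
$S$ & $3$ & $3$ & $4$ & $1$ & $9/8$\\
$S$ & $3$ & $k\to\infty$ & $4$ & $1$ & $\to3/2$\\
$W$ & $n\geq4$ & $2$ & $2^{n-1}$ & $0$ & $2^{-n-3}$\\
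\bottomrule
\end{tabular}
\end{center}

\section{Open Problems}
\label{sec:open}

An entangled measurement can be detected with three parties, without assuming quantum theory and without knowing which pairs share a source. Our tests rely on the marginals that the hub's outcomes induce on single leaves, and we have not tried to optimize them. The following questions remain:
\begin{itemize}
\item Which entangled effects of rank greater than one can lead outside $\Sep_3$?
\item Is the inclusion $\Wir_3\subseteq\Sep_3$ strict on quantum behaviors? In particular, can a basis of product vectors defeat all wirings?
\item What is the smallest visibility at which two noisy Bell pairs lead outside $\Sep_3$?
\item For $n\geq4$, do binary outcomes suffice at the hub? Is there a test whose tolerated noise per source does not depend on $n$?
\end{itemize}

\end{document}
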